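# Quotient inductive types from a solution set

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the theorem of Fiore, Pitts and Steenkamp that QWI-types, the initial algebras of many-sorted infinitary equational theories, exist in any universe satisfying the indexed Weakly Initial Set of Covers (WISC) axiom in a topos with natural numbers object. We apply the axiom once, to show that the least subalgebra of every algebra embeds in the powerset of one fixed W-type. The QWI-type is then the least subalgebra of the product of all models carried by subsets of that powerset. The proof needs no sizes, colimits or transfinite iteration. It treats indexed signatures directly, and it also covers conditional equations.

## 1. Introduction

A quotient inductive type is generated by operations and subject to equations. A standard example [AK16] is the type of countably branching trees in which the order of subtrees is ignored:

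$$
\begin{aligned}
\mathsf{leaf} &: \mathsf{Tree}\\
\mathsf{branch} &: (\mathbb N\to\mathsf{Tree})\to\mathsf{Tree}\\
\mathsf{branch}\,f &= \mathsf{branch}\,(f\circ\pi)\qquad\text{for every bijection }\pi:\mathbb N\to\mathbb N.
\end{aligned}
$$

When all operations are finitary, such a type is a quotient of the type of closed terms. When they are infinitary, defining them on the quotient calls for infinitely many choices of representatives. Some extra principle is needed in general: relative to a large cardinal hypothesis, ZF does not prove that all infinitary equational theories have initial algebras [Bla83, Section 9].

Fiore, Pitts and Steenkamp call the initial algebras of indexed infinitary equational theories *QWI-types*. Their main result [FPS22, Theorem 6.1] is that in a topos with natural numbers object, a weak choice principle called IWISC suffices to construct them. Their proof applies IWISC twice to obtain a well-founded type of sizes, and shows that powers by the arities and by the types of variables preserve size-indexed colimits. It then builds a family of quotients by well-founded recursion and verifies that their colimit is initial. The printed proof is for the non-indexed case, and the indexed case is carried out in Agda.

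We prove the same theorem, in the same type theory and for all indexed signatures, in two steps.

- We find one small type $K$ into which the least subalgebra of every algebra embeds (Theorem 5.1). This step does not involve the equations.
- We take the product of all models carried by subsets of $K$, and show that its least subalgebra is the QWI-type (Theorem 6.1). This step does not involve IWISC.

Both steps draw on known ideas. The first uses the trees branching over covers that appear in work of van den Berg [Ber12, Section 5] and Swan [Swa18, Section 3.2]. The second is Birkhoff's construction of free algebras inside products [Bir35], in the form familiar from Freyd's initial object theorem [Mac98, Section V.6]. Our observation is that, in a topos, those trees directly provide the solution set that Freyd's argument requires.

Sections 2–4 give the definitions and two elementary lemmas, and Sections 5 and 6 carry out the two steps. Section 7 discusses related work.

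## 2. Type theory

We work informally in the extensional type theory of [FPS22, Section 2], an internal language for toposes with natural numbers object and universes. Fix a universe $\mathcal U$ and call its elements *small*. We use the following features of that theory.

- Identity types are extensional, and function extensionality holds.
- Small types are closed under $\prod$, $\sum$, W-types [MP00, Proposition 3.6] and inductive families [GH04].
- The lowest universe contains an impredicative type $\mathsf{Prop}$ of propositions, interpreted by the subobject classifier. It contains the identity types, satisfies propositional extensionality, and is closed under the connectives and under quantification over any type. If $Y$ is small, then so are its powerset $Y\to\mathsf{Prop}$ and each subset $\{y:Y\mid\varphi\,y\}$.
- Unique choice holds. In particular, an injection has an inverse defined on its image.

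For families of types $X$ and $Y$ indexed by $I:\mathcal U$, we write

$$
Y\rightharpoondown X \;:=\; \prod_{i:I}(Y_i\to X_i),
\qquad\qquad
\overline X \;:=\; \sum_{i:I}X_i .
$$

Maps of families are composed indexwise. A map $b:Y\rightharpoondown X$ induces a function $\overline b:\overline Y\to\overline X$ by $\overline b(j,y):=(j,b_j\,y)$. By extensionality, $\overline b=\overline{b'}$ implies $b=b'$.

## 3. Indexed signatures and their algebras

### 3.1. QWI-types

The definitions in this subsection are those of [FPS22, Section 3.3].

An *indexed signature* $\Sigma=(I,A,B)$ in $\mathcal U$ consists of a type $I:\mathcal U$ of indices, a family $A:\mathcal U^I$ of operators, and an arity $B_i\,a:\mathcal U^I$ for each $i:I$ and $a:A_i$. For an $I$-indexed family $X$, put

$$
(S_\Sigma X)_i\;:=\;\sum_{a:A_i}(B_i\,a\rightharpoondown X).
$$

An *algebra* is a family $X$ with a map $\alpha:S_\Sigma X\rightharpoondown X$. We allow $X$ to take values in any universe, and call the algebra *small* if $X:\mathcal U^I$. A *homomorphism* $(X,\alpha)\to(Y,\beta)$ is a map $h:X\rightharpoondown Y$ satisfying $h_i(\alpha_i(a,b))=\beta_i(a,h\circ b)$ for all $i,a,b$.

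For $V:\mathcal U^I$, the family $T_\Sigma V$ of *terms* is inductively generated by $\eta:V\rightharpoondown T_\Sigma V$ and $\sigma:S_\Sigma(T_\Sigma V)\rightharpoondown T_\Sigma V$. Given an algebra $(X,\alpha)$ and $\rho:V\rightharpoondown X$, the value $t[\rho]$ of a term is defined by

$$
(\eta_i\,v)[\rho]:=\rho_i\,v,
\qquad
(\sigma_i(a,b))[\rho]:=\alpha_i\bigl(a,\lambda j.\lambda y.\,(b_j\,y)[\rho]\bigr).
$$

A *system of equations* $\varepsilon=(E,V,l,r)$ consists of a family $E:\mathcal U^I$ and, for each $i:I$ and $e:E_i$, a family of variables $V_i\,e:\mathcal U^I$ and two terms $l_i\,e,\ r_i\,e:(T_\Sigma(V_i\,e))_i$. An algebra is a *model* of $\varepsilon$ if it satisfies the proposition

$$
\forall(i:I).\,\forall(e:E_i).\,\forall(\rho:V_i\,e\rightharpoondown X).\ (l_i\,e)[\rho]=(r_i\,e)[\rho].
$$

**Definition 3.1 (QWI-type).** A *QWI-type* for $(\Sigma,\varepsilon)$ is a family $\mathsf{QW}:\mathcal U^I$ together with:

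- $\mathsf{qwintro}$, an algebra structure on $\mathsf{QW}$;
- $\mathsf{qwequate}$, a proof that this algebra is a model;
- $\mathsf{qwrec}$, a function assigning to each small model $(X,\alpha)$ a map $\mathsf{QW}\rightharpoondown X$;
- $\mathsf{qwrechom}$, a proof that each of these maps is a homomorphism;
- $\mathsf{qwuniq}$, a proof that every homomorphism from $\mathsf{QW}$ to a small model equals the one given by $\mathsf{qwrec}$.

### 3.2. Products and subalgebras

The *product* of algebras $(Y^m,\beta^m)$, for $m:M$, has carrier $P_i:=\prod_{m:M}Y^m_i$. Writing $\pi^m:P\rightharpoondown Y^m$ for the projections, its structure map at $i$ sends $(a,b)$ to $\lambda m.\,\beta^m_i(a,\pi^m\circ b)$. The projections are homomorphisms.

Given an algebra $(X,\alpha)$, call a family of predicates $\varphi_i:X_i\to\mathsf{Prop}$ *closed* if

$$
(\forall j,y.\ \varphi_j(b_j\,y))\ \to\ \varphi_i(\alpha_i(a,b))
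$$

for all $i:I$, $a:A_i$ and $b:B_i\,a\rightharpoondown X$. The *least subalgebra* $X^\circ$ is given by

$$
X^\circ_i\;:=\;\{x:X_i\mid \varphi_i\,x\text{ for every closed }\varphi\}.
$$

An intersection of closed families is closed. So $\alpha$ restricts to $X^\circ$, and the inclusion $X^\circ\rightharpoondown X$ is a homomorphism. If $X$ is small, then so is $X^\circ$.

**Lemma 3.2.** *Let $h^m:X\to Y^m$, for $m:M$, be homomorphisms from an algebra $X$ to models of $\varepsilon$. If they are jointly injective at each index, then $X$ is a model of $\varepsilon$.*

*Proof.* By induction on terms, every homomorphism $h$ satisfies $h_i(t[\rho])=t[h\circ\rho]$. Hence for all $e:E_i$, $\rho:V_i\,e\rightharpoondown X$ and $m:M$,

$$
h^m_i\bigl((l_i\,e)[\rho]\bigr)=(l_i\,e)[h^m\circ\rho]=(r_i\,e)[h^m\circ\rho]=h^m_i\bigl((r_i\,e)[\rho]\bigr).
$$

Joint injectivity gives $(l_i\,e)[\rho]=(r_i\,e)[\rho]$. ∎

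**Lemma 3.3.** *For all algebras $(X,\alpha)$ and $(Y,\beta)$, any two homomorphisms $f,g:X^\circ\to Y$ are equal.*

*Proof.* Let $\varphi_i\,x$ say that $x$ lies in $X^\circ_i$ and $f_i\,x=g_i\,x$. If all values of $b:B_i\,a\rightharpoondown X$ satisfy $\varphi$, then $\alpha_i(a,b)$ lies in $X_i^\circ$ and

$$
f_i(\alpha_i(a,b))=\beta_i(a,f\circ b)=\beta_i(a,g\circ b)=g_i(\alpha_i(a,b)).
$$

So $\varphi$ is closed, and therefore holds throughout $X^\circ$. ∎

## 4. Weakly initial sets of covers

The WISC axiom is due to Streicher [Str05] and to van den Berg and Moerdijk [BM14]. We use the version in [FPS22, Definition 4.1].

**Definition 4.1 (IWISC).** A pair $(C,F)$, with $C:\mathcal U$ and $F:C\to\mathcal U$, is a *wisc* for a small type $Y$ if the following holds: whenever $Z$ is small and $q:Z\to Y$ is surjective, there exist $c:C$ and $f:F\,c\to Z$ such that $q\circ f$ is surjective. The universe $\mathcal U$ *satisfies IWISC* if, for each family of small types indexed by a small type, there exists one pair $(C,F)$ that is a wisc for all members of the family.

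By a *wisc for the signature* $\Sigma=(I,A,B)$ we mean a pair that is a wisc for every $\overline{B_i\,a}$. These types are small, and they are indexed by the small type $\overline A$. So IWISC implies that every signature has a wisc.

## 5. A bound on least subalgebras

Given the axiom of choice, every element of $X^\circ$ is the value of a closed term. A wisc gives a substitute: we allow a term to supply each argument several times, along a cover of the arity. The copies may disagree, in which case the term has no value. This does no harm, since we only need every element to have a name that no other element shares.

**Theorem 5.1 (Boundedness).** *Let $(C,F)$ be a wisc for $\Sigma$. Then one can construct a small type $K$ and, for each algebra $(X,\alpha)$, a family of injections $n_i:X^\circ_i\to K$. The type $K$ does not depend on the algebra.*

*Proof.* Let $W$ be the small W-type whose operators are the tuples $(i,a,c,p)$ with

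$$
i:I,\qquad a:A_i,\qquad c:C,\qquad p:F\,c\to\overline{B_i\,a}\ \text{ surjective},
$$

where $(i,a,c,p)$ has arity $F\,c$. We write its elements as $\mathsf{node}(i,a,c,p,t)$, with $t:F\,c\to W$. Put

$$
K\;:=\;W\to\mathsf{Prop}.
$$

Given an algebra $(X,\alpha)$, define a proposition $w\Vdash u$, read "$w$ names $u$", for $w:W$ and $u:\overline X$. The definition is by recursion on $w$:

$$
\mathsf{node}(i,a,c,p,t)\Vdash u
\ \ :=\ \
\exists(b:B_i\,a\rightharpoondown X).\ \
u=(i,\alpha_i(a,b))\ \wedge\ \forall(z:F\,c).\ t\,z\Vdash\overline b(p\,z).
\tag{5.1}
$$

(1) *Each tree names at most one element.* We use induction on the tree. Suppose that $\mathsf{node}(i,a,c,p,t)$ names $u$ and $u'$, with witnesses $b$ and $b'$ in (5.1). Each $t\,z$ names both $\overline b(p\,z)$ and $\overline{b'}(p\,z)$, so $\overline b\circ p=\overline{b'}\circ p$ by the induction hypothesis. Since $p$ is surjective, $b=b'$. Hence $u=u'$.

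(2) *For each $x:X^\circ_i$, some tree names $(i,x)$.* It suffices to show that the family $\varphi_i\,x:=\exists w.\ w\Vdash(i,x)$ is closed. Suppose that all values of $b:B_i\,a\rightharpoondown X$ satisfy $\varphi$. The type

$$
Z\;:=\;\{(y,w):\overline{B_i\,a}\times W\mid w\Vdash\overline b\,y\}
$$

is small, and by assumption the projection $\pi_1:Z\to\overline{B_i\,a}$ is surjective. By the wisc property, there exist $c:C$ and $f:F\,c\to Z$ such that $p:=\pi_1\circ f$ is surjective. With $t:=\pi_2\circ f$ we have $t\,z\Vdash\overline b(p\,z)$ for all $z$. So $\mathsf{node}(i,a,c,p,t)$ names $(i,\alpha_i(a,b))$, as required.

Now let $n_i\,x:=\lambda w.\,(w\Vdash(i,x))$ be the set of names of $x:X^\circ_i$. Suppose that $n_i\,x=n_i\,x'$. By (2), some tree names $(i,x)$. That tree then also names $(i,x')$, so $x=x'$ by (1). ∎

## 6. Construction of QWI-types

We can now prove the main result of [FPS22].

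**Theorem 6.1.** *In a topos with natural numbers object, let $\mathcal U$ be a universe that satisfies IWISC. Then every indexed signature $\Sigma$ and system of equations $\varepsilon$ in $\mathcal U$ has a QWI-type.*

The product of all small models maps to each of them, but it need not be small. Theorem 5.1 lets us use just the models carried by subsets of $K$.

*Proof.* By IWISC, there exists a wisc for $\Sigma$. Since the existence of a QWI-type is a proposition, we may fix such a wisc. Let $K$ be the type given by Theorem 5.1.

For $\psi:I\to K\to\mathsf{Prop}$, let $K^\psi$ be the small family $K^\psi_i:=\{k:K\mid\psi_i\,k\}$. Define

$$
M\;:=\;\sum_{\psi:I\to K\to\mathsf{Prop}}
\bigl\{\beta:S_\Sigma K^\psi\rightharpoondown K^\psi\ \bigm|\ (K^\psi,\beta)\text{ is a model of }\varepsilon\bigr\}.
$$

This type is small, and each $m=(\psi,\beta):M$ gives a small model $Y^m:=(K^\psi,\beta)$. Put

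$$
\mathsf{QW}\;:=\;\Bigl(\prod_{m:M}Y^m\Bigr)^{\!\circ},
\tag{6.1}
$$

and write $\pi^m:\mathsf{QW}\to Y^m$ for the restrictions of the projections. We supply the five items of Definition 3.1.

**$\mathsf{qwintro}$.** As the least subalgebra of a small product of small algebras, $\mathsf{QW}$ is a small algebra.

**$\mathsf{qwequate}$.** The $\pi^m$ are jointly injective homomorphisms into models. So $\mathsf{QW}$ is a model by Lemma 3.2.

**$\mathsf{qwrec}$ and $\mathsf{qwrechom}$.** Let $(X,\alpha)$ be a model, and let $n_i:X_i^\circ\to K$ be the injections from Theorem 5.1. Put $\psi_i\,k:=\exists(x:X_i^\circ).\ n_i\,x=k$. By unique choice, $n$ has an inverse $g:K^\psi\rightharpoondown X^\circ$. Define an algebra structure on $K^\psi$ by

$$
\beta_i(a,b)\;:=\;n_i\bigl(\alpha_i(a,g\circ b)\bigr).
$$

Then $g_i(\beta_i(a,b))=\alpha_i(a,g\circ b)$. So $g$, regarded as a map into $X$, is an injective homomorphism. By Lemma 3.2, $(K^\psi,\beta)$ is a model, which means that $m:=(\psi,\beta)$ is an element of $M$. We take $\mathsf{qwrec}$ at $(X,\alpha)$ to be the composite homomorphism

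$$
\mathsf{QW}\xrightarrow{\ \pi^m\ }Y^m\xrightarrow{\ g\ }X .
$$

Both $m$ and $g$ were defined from the given model using only unique choice, so this assignment is a function of the model.

**$\mathsf{qwuniq}$.** Since $\mathsf{QW}$ is a least subalgebra, this is Lemma 3.3. ∎

**Remark 6.2 (Hypotheses and large models).** The proof uses a single wisc for $\Sigma$, and that wisc serves for all systems of equations over $\Sigma$. Also, neither Theorem 5.1 nor the definition of $\mathsf{qwrec}$ assumes that $X$ is small. In particular, the type $Z$ is a subset of a small type whatever the size of $X$. So $\mathsf{QW}$ has a unique homomorphism to every model in every universe, although IWISC is assumed only for $\mathcal U$.

A *conditional equation* in variables $V$ consists of a small family of equations between terms in $T_\Sigma V$, called its premises, and one further such equation, called its conclusion. An algebra $X$ satisfies it if every $\rho:V\rightharpoondown X$ that validates the premises validates the conclusion. The following extension is announced without proof in [FPS22, Section 8].

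**Corollary 6.3 (Conditional equations).** *Theorem 6.1 also holds for small families of conditional equations.*

*Proof.* The proof of Theorem 6.1 uses only two facts about being a model: it is a proposition, and it satisfies Lemma 3.2. The first is still true. For the second, suppose that $\rho$ validates the premises of a conditional equation in $X$. Homomorphisms preserve values of terms, so each $h^m\circ\rho$ validates the premises in $Y^m$, and hence also the conclusion. By joint injectivity, $\rho$ validates the conclusion in $X$. ∎

## 7. Conclusion

In a topos, the existence of QWI-types reduces to a bound on least subalgebras, and one wisc provides that bound. The algebra structure and the equations of (6.1) are inherited from a product, and its recursor is a projection followed by an embedding. We end by comparing this argument with earlier work.

### Constructions by iteration

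The proof in [FPS22] approximates the initial algebra from below, so it must construct the stages and prove that they converge. This accounts for its plump order on sizes, its cocontinuity theorem, its second wisc for kernels of covers, and its recursively defined family of quotients. None of these is needed here.

Pitts and Steenkamp [PS21] and van den Berg [Ber26] develop constructive transfinite iteration for endofunctors on general cocomplete categories. Their initial algebra theorems apply in settings that ours does not, and they take preservation of suitable colimits as a hypothesis. In ZF, van den Berg [Ber12, Section 5] obtains free algebras from WISC by first producing arbitrarily large regular cardinals and then applying a result of Blass [Bla83].

### Trees branching over covers

The closest precedent for Section 5 is Swan's construction of W-types with reductions [Swa18, Section 3.2], which are particular QWI-types. Our $W$ is an unsorted version of his type of trees. Swan generates a partial equivalence relation on the trees from the equations, using a second level of covers, and equips the resulting subquotient with an algebra structure. We use the trees only to name elements of algebras that are already given, so no such relation has to be generated.

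The use of the wisc in part (2) of the proof of Theorem 5.1 follows the same pattern as in Swan's construction and in van den Berg's construction of regular cardinals. Levy [Lev21] uses WISC for a similar purpose in classical set theory, passing from a set of derivations to the set that a family of rules generates.

### Predicativity

Our proof relies on powersets and on the intersection that defines $X^\circ$. Both are part of the type theory in which [FPS22, Theorem 6.1] is stated. The Agda development accompanying that paper shows in addition that the construction by sizes works in a predicative type theory, and we make no such claim for (6.1). For the same reason, our argument does not address Swan's conjecture that free algebras exist in every $\Pi W$-pretopos satisfying WISC [Swa18, Conjecture 9.1].

## References

[AK16] T. Altenkirch and A. Kaposi. Type theory in type theory using quotient inductive types. In *POPL 2016*, pp. 18–29.

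[Ber12] B. van den Berg. Predicative toposes. arXiv:1207.0959, 2012.

[Ber26] B. van den Berg. Initial algebras from constructive ordinals. arXiv:2607.25460, 2026.

[Bir35] G. Birkhoff. On the structure of abstract algebras. *Proceedings of the Cambridge Philosophical Society* 31 (1935), pp. 433–454.

[Bla83] A. Blass. Words, free algebras, and coequalizers. *Fundamenta Mathematicae* 117 (1983), pp. 117–160.

[BM14] B. van den Berg and I. Moerdijk. The axiom of multiple choice and models for constructive set theory. *Journal of Mathematical Logic* 14.1 (2014).

[FPS22] M. P. Fiore, A. M. Pitts and S. C. Steenkamp. Quotients, inductive types, and quotient inductive types. *Logical Methods in Computer Science* 18.2 (2022), 15:1–15:37. arXiv:2101.02994.

[GH04] N. Gambino and M. Hyland. Wellfounded trees and dependent polynomial functors. In *Types for Proofs and Programs*, LNCS 3085, Springer, 2004, pp. 210–225.

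[Lev21] P. B. Levy. Broad infinity and generation principles. arXiv:2101.01698, 2021.

[Mac98] S. Mac Lane. *Categories for the Working Mathematician*. 2nd ed., Springer, 1998.

[MP00] I. Moerdijk and E. Palmgren. Wellfounded trees in categories. *Annals of Pure and Applied Logic* 104 (2000), pp. 189–218.

[PS21] A. M. Pitts and S. C. Steenkamp. Constructing initial algebras using inflationary iteration. In *Applied Category Theory 2021*. arXiv:2105.03252.

[Str05] T. Streicher. Realizability models for CZF + ¬Pow. Unpublished note, 2005.

[Swa18] A. W. Swan. W-types with reductions and the small object argument. arXiv:1802.07588, 2018.
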